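\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assum}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Optimal Eigenvalue-Free Regions for the Transmission Eigenvalue Problem for Maxwell's Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how far electromagnetic transmission eigenvalues can lie from the real axis. The medium is non-absorbing, smooth and isotropic near the boundary, and may be rough and anisotropic inside. For non-magnetic media we prove that $|\im k|\le (L^{-1}+o(1))\log|k|$, where $L$ is the shortest optical length of a ray entering at Brewster's angle. The best earlier bound was a power of $|k|$. We also treat magnetic media. We then show that the homogeneous ball attains the bound, including the constant. Hence, unlike their acoustic counterparts, electromagnetic transmission eigenvalues are in general not confined to a horizontal strip.
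\end{abstract}

\section{Introduction}
Transmission eigenvalues originate in scattering by a penetrable body. Let the body occupy a region $D$ with boundary $\Gamma$ and outward normal $\nu$, and let $N$ and $M$ be its relative permittivity and permeability. An incident wave $(E^i,H^i)$ of wave number $k$ produces a field $(E,H)$ in $D$ and a radiating field $(E^s,H^s)$ outside. The tangential components of $(E,H)$ and $(E^i+E^s,H^i+H^s)$ agree on $\Gamma$. When nothing is scattered, $(E,H)$ and $(E_0,H_0):=(E^i,H^i)|_D$ satisfy
\begin{align}
&\curl E=ikMH,\qquad \curl H=-ikNE &&\text{in } D,\label{te1}\\
&\curl E_0=ikH_0,\qquad \curl H_0=-ikE_0 &&\text{in } D,\label{te2}\\
&\nu\times E=\nu\times E_0,\qquad \nu\times H=\nu\times H_0 &&\text{on }\Gamma.\label{te3}
\end{align}
This is the transmission eigenvalue problem. It is not self-adjoint even when $N$ and $M$ are real, and one of the basic questions about it is how large $\im k$ can be.

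For the Helmholtz equation the answer is known. After the parabolic regions of \cite{HKOP,V15}, Vodev \cite{V18} proved that the eigenvalues of a smooth isotropic medium with non-zero contrast on $\Gamma$ lie in a strip $|\im k|\le C$. For a class of media with contrast in the principal part he obtained a logarithmic region. Such regions govern the remainder in Weyl's law \cite{PV}. The strip is also the basis of the Laplace transform analysis of the time domain linear sampling method for penetrable media \cite{CMS}. The electromagnetic analysis in \cite{LMS} concerns impenetrable scatterers.

Less is known for Maxwell's equations. Discreteness under assumptions near $\Gamma$ only was proved by Cakoni, Haddar and Meng \cite{CHM} for non-magnetic media, and in \cite{Ch,CN} for magnetic media. The papers \cite{HM,CN,FN} confine all but finitely many eigenvalues to arbitrarily thin sectors around the axes. The strongest result we know is due to Vodev \cite{V21}. Under a condition on $\Gamma$ that covers smooth non-magnetic media, he excludes eigenvalues from $|\im k|\ge C(|\re k|+1)^{5/7}$. To our knowledge it has remained open whether the eigenvalues lie in a strip and, if they do not, what the optimal region is. We answer both questions.

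{\bf Formulation of the Problem}: Let $D\subset\R^3$ be a bounded domain with $C^\infty$ boundary $\Gamma$. Let $N$ and $M$ be real, symmetric, uniformly positive definite matrices with entries in $L^\infty(D)$.

\begin{assum}\label{ass}
There is an open set $\cO\subset D$, containing all points of $D$ close to $\Gamma$, in which $N=\eps I$ and $M=\mu I$ with $\eps,\mu\in C^\infty(\cO\cup\Gamma)$. The function $\eps-1$ has one strict sign on $\Gamma$, and one of the following holds:
\begin{itemize}
\item[(I)] $M=I$ in $D$;
\item[(II)] $\mu-1$ has one strict sign on $\Gamma$, and $\eps\ne\mu$, $\eps\mu\neq1$ everywhere on $\Gamma$.
\end{itemize}
\end{assum}

\begin{definition}
A number $k\in\C\setminus\{0\}$ is a transmission eigenvalue if \eqref{te1}--\eqref{te2} has a non-trivial solution with $E,E_0\in L^2(D)$ and $H,H_0\in L^2_{\rm loc}(D)$ such that $U:=E-E_0$ and $V:=H-H_0$ belong to $H_0(\curl,D)$.
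\end{definition}

In case (I) this is the definition used in \cite{CHM}, by interior regularity. In case (II) the identity $\curl U=ik(MV+(M-I)H_0)$ shows that $H,H_0\in L^2(D)$.

Put $\mathcal A=\{\eps\}$ in case (I) and $\mathcal A=\{\eps,\mu\}$ in case (II). For $\alpha\in\mathcal A$ define on $\Gamma$
\begin{equation}\label{beta}
\beta_\alpha=\frac{\alpha^2-\eps\mu}{\alpha^2-1},\qquad\text{so that}\qquad 1-\beta_\alpha=\frac{\eps\mu-1}{\alpha^2-1},\quad \eps\mu-\beta_\alpha=\alpha^2(1-\beta_\alpha).
\end{equation}
These functions never take the values $0$ or $1$. Inspection of the signs shows that at each point of $\Gamma$ exactly one of them lies in $(0,1)$, and we call it $\beta$. In case (I), $\beta=\eps/(\eps+1)$. A negative value occurs only in case (II) with $(\eps-1)(\mu-1)>0$. The number $\sqrt\beta$ is the sine of Brewster's angle, at which one polarization crosses $\Gamma$ without reflection. Set
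$$\Sigma=\{(y,\xi)\in T^*\Gamma:\ |\xi|^2=\beta(y)\}.$$
Let $n_0=1$, $n_1=\eps\mu$, $\cO_0=D$ and $\cO_1=\cO$. For $(y,\xi)\in\Sigma$ and $j=0,1$, consider the geodesic of the metric $n_j\,dx^2$ that leaves $y$ with covector $\xi-\sqrt{n_j-\beta}\,\nu$. Let $L$ be the largest number such that all these geodesics stay in $\cO_j$ at arc lengths in $(0,L)$. They are transversal to $\Gamma$ and $\Sigma$ is compact, so $0<L<\infty$.

Our main result, Theorem \ref{main}, states that
\begin{equation}\label{result}
\limsup_{|k|\to\infty}\frac{|\im k|}{\log|k|}\le\frac1L
\end{equation}
along the transmission eigenvalues. If some $\beta_\alpha$ is negative, the limit is taken as $|\re k|\to\infty$. Theorem \ref{ball} shows that equality holds for every homogeneous ball satisfying Assumption \ref{ass}.

In \cite{CHM} the problem is reduced to a system on $\Gamma$ for the common tangential data. A Helmholtz splitting separates two components of different character, and the interior is made negligible by a cutoff estimate for large imaginary $k$, which goes back to Sylvester \cite{Sy}. We use this cutoff estimate near the real axis. Our boundary relations, which allow variable coefficients, resemble the two Stratton--Chu identities in microlocal form, and we split the data into two polarizations. One polarization degenerates on $\Sigma$, and this produces the logarithm. Our treatment of glancing points and the inversion of the degenerate factor adapt ideas of \cite{V18}. The factorization in the normal variable is standard for hyperbolic boundary problems; compare \cite{Kr}. The effect of Brewster's angle on scattering resonances is studied in \cite{Ga}. For scalar radial media, eigenvalues outside every strip are known to occur when the contrast vanishes on the boundary \cite{CLM}.

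\section{Boundary Equations for the Tangential Fields}
Fix $0<L'<L$. In this section and the next we consider a sequence of transmission eigenvalues with
\begin{equation}\label{seq}
\re k\ge0,\qquad |k|\to\infty,\qquad \gamma:=\im k\ge \frac{\log|k|}{L'} .
\end{equation}
If some $\beta_\alpha$ takes a negative value, we also assume that $\re k\to\infty$. In Section 4 we conclude that no such sequence exists. Put
$$h=1/|k|,\qquad z=hk,\qquad \theta=\im z=h\gamma,\qquad \eta=\im z^2\ge0 .$$
Passing to a subsequence, we may assume $z\to z_0$. We suppress the index of the sequence, and all statements refer to its sufficiently late terms. Constants in $O(\cdot)$ may depend on fixed cutoff functions.

We write $(E_1,H_1,\eps_1,\mu_1)=(E,H,\eps,\mu)$ and $\eps_0=\mu_0=1$. With norms in $L^2(D)$, we normalize by $\|E\|+\|E_0\|=1$ in case (I) and by $\|E\|+\|E_0\|+\|H\|+\|H_0\|=1$ in case (II). Near $\Gamma$ we use the coordinates $x=y-t\nu(y)$, $y\in\Gamma$, $0\le t\le T$. Here $T$ is so small that this collar lies in $\cO\cup\Gamma$ and the sign conditions of Assumption \ref{ass} hold in it.

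\begin{lemma}\label{int}
Let $g$ be Lipschitz and compactly supported in $D$, with $0\le g\le1$. Then, for $j=0,1$,
$$\|gE_j\|+\|gH_j\|\le C\gamma^{-1}\|\nabla g\|_\infty,\qquad \|gH_j\|\le C(1+h\|\nabla g\|_\infty).$$
\end{lemma}
\begin{proof}
Multiply $\curl H=-ikNE$ by $g^2\overline E$ and integrate by parts to get
$$-ik\,(NgE,gE)+i\bar k\,(MgH,gH)=2\int_D gH\cdot(\nabla g\times\overline E)\,dx .$$
The right side is at most $2\|\nabla g\|_\infty\|gH\|$ in modulus. The real part of the left side is $\gamma\,[(NgE,gE)+(MgH,gH)]$, which gives the first bound. Dividing the identity by $\bar k$ and solving for $(MgH,gH)$ gives the second. The case $j=0$ is the same.
\end{proof}

The next lemma will let us ignore very high tangential frequencies. Let $Z=U$ in case (I) and $Z=(U,V)$ in case (II).

\begin{lemma}\label{diff}
There is $c>0$ such that $\|Z\|\ge c$. If $\psi=\psi(t)\in C_c^\infty([0,T))$, then $\|h\nabla(\psi Z)\|=O(1)$.
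\end{lemma}
\begin{proof}
In case (I), $U$ belongs to $H_0(\curl^2,D)$, where test fields are dense \cite{Ha}, and $\curl\curl U=k^2(NE-E_0)$. Pairing with $E_0$ gives
$$k^2(NE-E_0,E_0)=\bar k^2(U,E_0).$$
In case (II), pairing $\curl V$ with $E_0$ and $\curl U$ with $H_0$ gives
$$|(NE-E_0,E_0)|\le\|V\|\,\|H_0\|,\qquad |(MH-H_0,H_0)|\le\|U\|\,\|E_0\| .$$
Now $NE-E_0=(N-I)E_0+NU$, and $N-I$ is definite in the collar. Outside the collar we use Lemma \ref{int}. This yields $\|E_0\|^2\le C(\|Z\|+\gamma^{-2})$, and in case (II) the same bound for $\|H_0\|^2$. Since $\gamma\to\infty$, the normalization forces $\|Z\|\ge c$.

In case (II) the equations give $\|h\curl Z\|=O(1)$ directly. In case (I) we have $\|h\curl U\|^2=h^2(\curl\curl U,U)=O(1)$. In the collar, $\dv U=-E\cdot\nabla\log\eps$ and $\dv V=-H\cdot\nabla\log\mu$. The second assertion now follows from the inequality
$$\|\nabla F\|\le C(\|\curl F\|+\|\dv F\|+\|F\|),$$
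which holds for $F\in H_0(\curl,D)$ with $\dv F\in L^2(D)$; see \cite{GR}.
\end{proof}

We identify vector fields with 1-forms and write $E_j=e_j+E_j^t\,dt$ and $H_j=b_j+H_j^t\,dt$ in the collar. Let $d$ and $*$ be the exterior derivative and the Hodge star on the surface at depth $t$. Maxwell's equations become
\begin{align}
E_j^t&=\frac{i}{z\eps_j}*hd\,b_j, & H_j^t&=-\frac{i}{z\mu_j}*hd\,e_j,\label{normal}\\
h\partial_te_j&=hd\,E_j^t-iz\mu_j*b_j, & h\partial_tb_j&=hd\,H_j^t+iz\eps_j*e_j .\label{tang}
\end{align}
Thus $u_j=(e_j,b_j)$ satisfies
\begin{equation}\label{sys}
h\partial_tu_j=A_j(t)u_j,
\end{equation}
where $A_j$ is a second order semiclassical differential operator on $\Gamma$.

Let $r=|\xi|^2$, measured at depth $t$, and put
$$\rho_j=\sqrt{r-z^2n_j},\qquad \re\rho_j>0 .$$
Split a covector into its components along $\xi/|\xi|$ and $*\xi/|\xi|$, marked by $\parallel$ and $\perp$. At $\xi=0$ any oriented orthonormal frame will do. This is the Helmholtz decomposition at the level of symbols. The principal symbol $a_j$ of $A_j$ acts by
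\begin{equation}\label{symb}
(e_\parallel,b_\perp)\mapsto\Big(-\frac{i\rho_j^2}{z\eps_j}\,b_\perp,\ iz\eps_je_\parallel\Big),\qquad
(e_\perp,b_\parallel)\mapsto\Big(-iz\mu_jb_\parallel,\ \frac{i\rho_j^2}{z\mu_j}\,e_\perp\Big).
\end{equation}
In particular $a_j^2=\rho_j^2I$.

\begin{lemma}\label{data}
The fields $u_j$ are bounded in $L^2((0,T);H_h^{-2}(\Gamma))$, where $H_h^s$ is the semiclassical Sobolev space. They have a common trace $f:=u_0(0)=u_1(0)$.
\end{lemma}
\begin{proof}
The fields $e_j$ are bounded in $L^2$. By the second bound of Lemma \ref{int}, $b_j$ is bounded in $L^2(\{t>h\})$. By \eqref{normal} and \eqref{tang}, $h\partial_tb_j$ is bounded in $L^2((0,T);H_h^{-2})$. Comparing $b_j(t)$ with $b_j(t+h)$ therefore gives the bound on $0<t<h$. By \eqref{sys}, $u_j$ is continuous in $t$ with values in $H^{-4}(\Gamma)$. The traces agree because $U,V\in H_0(\curl,D)$.
\end{proof}

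We use the standard semiclassical calculus on $\Gamma$; see \cite[Chapters 4 and 14]{Zw} and \cite[Appendix E]{DZ}. We need composition, adjoints, elliptic parametrices, the sharp G{\aa}rding inequality, and the bound $\|\Op(a)\|\le\sup|a|+o(1)$. We also need the formula
$$[\Op(a),\Op(\chi)]=\tfrac hi\Op(\{a,\chi\})+O(h^2)$$
for scalar symbols $a$ and $\chi$. Inner products are taken with the metric at $t=0$. From now on $\|\cdot\|$ is the norm of $L^2((0,T)\times\Gamma)$ when applied to functions of $(t,y)$, and $\|\cdot\|_\Gamma$ is the norm of $L^2(\Gamma)$.

The letter $K$ denotes a bounded family of tangential pseudodifferential operators, smooth in $t$, with microsupport in a fixed compact set. It may change from line to line. Lemma \ref{data}, equation \eqref{sys} and the one-dimensional trace inequality give
\begin{equation}\label{basic}
\|Ku_j\|+\|h\partial_tKu_j\|=O(1),\qquad \|Kf\|_\Gamma=O(h^{-1/2}).
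\end{equation}

\subsection{Properties of the boundary system}
For $p=(y,\xi)\in T^*\Gamma$, let $\rho_j^*$ be the limit of $\rho_j$ at $t=0$ and $p$ as $z\to z_0$. We call $p$ \emph{critical} if $\rho_1^*=\eps\rho_0^*$ or $\rho_1^*=\mu\rho_0^*$. The critical points form a compact set.

\begin{lemma}\label{class}
If $p$ is not critical, the matrices $a_0+\rho_0^*$ and $a_1+\rho_1^*$, evaluated at $p$ and $z_0$, have no common non-zero null vector. If $p$ is critical, then exactly one of the two equalities holds, $\rho_0^*\rho_1^*\ne0$, and $\eta/h\to\infty$. In that case either $z_0=1$ and $p\in\Sigma$, or $\rho_0^*,\rho_1^*>0$.
\end{lemma}
\begin{proof}
By \eqref{symb}, two of the rows of $a_j+\rho_j$ are
\begin{equation}\label{rows}
iz\eps_je_\parallel+\rho_jb_\perp,\qquad -iz\mu_jb_\parallel+\rho_je_\perp .
\end{equation}
Eliminating $e_\parallel$ and $b_\parallel$ between $j=0$ and $j=1$ gives
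\begin{equation}\label{elim}
(\rho_1-\eps\rho_0)\,b_\perp,\qquad (\rho_1-\mu\rho_0)\,e_\perp .
\end{equation}
This proves the first claim.

Since $n_1\ne1$, we have $\rho_1^*\ne\rho_0^*$. Hence at a critical point $\rho_1^*=\alpha\rho_0^*$ with $\alpha\in\mathcal A$, and neither root vanishes. As $\eps\neq\mu$, this $\alpha$ is unique. The identity
\begin{equation}\label{factor}
\rho_1^2-\alpha^2\rho_0^2=(1-\alpha^2)(r-z^2\beta_\alpha)
\end{equation}
shows that $r=z_0^2\beta_\alpha$. So either $z_0=1$ and $\beta_\alpha>0$, or $z_0=i$ and $\beta_\alpha<0$. In both cases $\eta/h=2\gamma\re z=2\theta\re k$ tends to infinity. Finally, $(\rho_0^*)^2=z_0^2(\beta_\alpha-1)$ is positive unless $z_0=1$ and $0<\beta_\alpha<1$.
\end{proof}

We next factorize the equation near a point $p$ with $\rho^*_j\ne0$. We omit the index $j$. Given $\delta>0$, choose $\phi\in C_c^\infty([0,T)\times T^*\Gamma)$ with $0\le\phi\le1$ and $\phi=1$ on a neighborhood $\mathcal U$ of $(0,p)$. Take its support so small that $\rho$ is uniformly smooth and $|\rho-\rho^*|\le\delta/2$ there. Put
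$$\tilde\rho=\phi\rho+(1-\phi)\rho(0,p),\qquad R=\Op(\tilde\rho),\qquad \omega=\inf\re\tilde\rho\ge0 .$$
Then $R-\rho^*$ has operator norm at most $\delta$.

By \eqref{sys}, $h^2\partial_t^2u=(A^2+h\partial_tA)u$. Since $a^2=\rho^2$, the operator $A^2+h\partial_tA$ equals $R^2+hS$ microlocally in $\mathcal U$, for some $S$ of type $K$. Let $s$ be the principal symbol of $S$. Choose $B$ of type $K$ with principal symbol $(s+\partial_t\rho)/(2\rho)$ in $\mathcal U$, and set
$$\Lambda=R+hB,\qquad W=h\partial_tu+\Lambda u=(A+\Lambda)u .$$
Then $(h\partial_t-\Lambda)W=h^2\partial_t^2u+h(\partial_t\Lambda)u-\Lambda^2u$. Microlocally in $\mathcal U$ this equals
$$h(S+\partial_tR-RB-BR)u+h^2Ku=h^2Ku .$$

Let $\psi\in C_c^\infty([0,T))$, and let $X=\Op(\chi(t))$ with $\chi$ scalar and supported in $\mathcal U$ for $t\in\operatorname{supp}\psi$. The function $w=\psi XW$ satisfies
\begin{equation}\label{weq}
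(h\partial_t-\Lambda)w=G:=h\psi'XW+\psi\,(h\partial_tX-[\Lambda,X])W+h^2Ku .
\end{equation}
Integrating $h\partial_t\|w\|_\Gamma^2$ and using the sharp G{\aa}rding inequality, we obtain
\begin{equation}\label{energy}
h\|w(0)\|_\Gamma^2+2(\omega-Ch)\|w\|^2\le2\|G\|\,\|w\| .
\end{equation}
By \eqref{basic} we always have $\|w\|=O(1)$ and $\|G\|=O(h)$.

\begin{lemma}\label{oneside}
Let $p\in T^*\Gamma$, $j\in\{0,1\}$ and $\delta>0$. If the scalar symbol $\chi$ is supported in a sufficiently small neighborhood of $p$ and $X=\Op(\chi)$, then
$$\|X(A_j+\rho_j^*)f\|_\Gamma\le\delta\|Xf\|_\Gamma+O(1).$$
\end{lemma}
\begin{proof}
We omit $j$, and take $\psi=1$ near $t=0$ with small support.

Suppose first that $\rho^*\ne0$. Then \eqref{energy} gives $\|X(A+\Lambda)f\|_\Gamma=O(1)$. Moreover
$$X(\Lambda-\rho^*)f=(R-\rho^*)Xf+hKf,$$
and the claim follows from \eqref{basic}.

Now let $\rho^*=0$. Then $z_0=1$ and $0<\eta\to0$. Choose a cutoff $\phi$ as above, on whose support $|r-n\re z^2|\le\delta^2$. Let $Q(t)$ be the self-adjoint part of $\Op(\phi\,(r-n\re z^2))$, so that its norm is at most $2\delta^2$. For $v=\psi Xu$ we have
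\begin{equation}\label{glance}
h^2v''=(Q-i\eta n)v+hF,\qquad F=Ku .
\end{equation}
Write $v_0=v(0)=Xf$ and $v_1=hv'(0)=XAf$. Pair \eqref{glance} with $v$ and take imaginary and real parts. With $J=\|v_0\|_\Gamma\|v_1\|_\Gamma+C_\delta$, this gives
$$\eta\|v\|^2\le ChJ,\qquad \|hv'\|^2\le2\delta^2\|v\|^2+hJ .$$
Here and below $C$ is independent of $\delta$, whereas $C_\delta$ may depend on $\delta$ and on the cutoffs. Next,
$$\frac{d}{dt}\Big(\|hv'\|_\Gamma^2-(Qv,v)_\Gamma\Big)=2\re\Big(F-\frac{i\eta}{h}nv,\ hv'\Big)_\Gamma-(Q'v,v)_\Gamma .$$
Integrating in $t$, we find
$$\|v_1\|_\Gamma^2\le2\delta^2\|v_0\|_\Gamma^2+C\frac\eta h\|v\|\,\|hv'\|+C_\delta\le2\delta^2\|v_0\|_\Gamma^2+C(\delta+\eta^{1/2})J+C_\delta .$$
Since $\eta\to0$, it follows that $\|v_1\|_\Gamma\le C\delta\|v_0\|_\Gamma+O(1)$. It remains to replace $\delta$ by $\delta/C$.
\end{proof}

\begin{lemma}\label{good}
If $p$ is not critical, there is $X=\Op(\chi)$ with $\chi=1$ near $p$ such that $\|Xf\|_\Gamma=O(1)$.
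\end{lemma}
\begin{proof}
By Lemma \ref{class}, the column formed by $a_0+\rho_0^*$ and $a_1+\rho_1^*$ has a smooth left inverse on a fixed neighborhood of $p$. For every $\chi$ supported in that neighborhood we therefore have
$$\|Xf\|_\Gamma\le C_p\sum_{j=0,1}\|X(A_j+\rho_j^*)f\|_\Gamma+h\|Kf\|_\Gamma ,$$
with $C_p$ independent of $\chi$. Apply Lemma \ref{oneside} with $\delta=1/(4C_p)$, and then \eqref{basic}.
\end{proof}

\section{The case when the boundary system degenerates}
At a critical point, inverting the boundary system costs a factor $1/\eta$. We therefore need the relations of Lemma \ref{oneside} with an error of size $O(\eta)$. On $\Sigma$ this requires that the wave arriving from the interior be small. The next lemma is the only place where the logarithmic lower bound in \eqref{seq} is used. Let $\tau$ be the variable dual to $t$.

\begin{lemma}\label{prop}
Let $z_0=1$, $p=(y,\xi)\in\Sigma$, $j\in\{0,1\}$ and $\lambda_*=\sqrt{n_j(y)-\beta(y)}$. There is a neighborhood $\mathcal V$ of the point $(t,y,\tau,\xi)=(0,y,-\lambda_*,\xi)$ with the following property. If $\mathcal K$ is a semiclassical pseudodifferential operator in all three variables, with compact microsupport in $\mathcal V\cap\{t>0\}$, then $\|\mathcal Ku_j\|=O(h)$.
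\end{lemma}
\begin{proof}
In $\cO_j$ we have $\dv(\eps_jE_j)=0$. Hence $(P-z^2)E_j=0$, where $P=-h^2n_j^{-1}\Delta+hP_1$ and $P_1$ is a first order semiclassical matrix differential operator. The principal symbol of $P$ is the scalar $q(x,\zeta)=|\zeta|^2/n_j(x)$.

The backward trajectory of the Hamilton field $H_q$ from the given point projects onto the geodesic associated with $(y,-\xi)\in\Sigma$, and runs along it with speed $2$. Fix $L'<L''<L$ and put $s_0=L''/2$. By transversality and the definition of $L$, if $\mathcal V$ is small then $\exp(-sH_q)(\mathcal V\cap\{t>0\})$ lies over $\cO_j$ for $0\le s\le s_0$.

Choose $c\in C_c^\infty(\mathcal V\cap\{t>0\})$ equal to $1$ near the microsupport of $\mathcal K$. Put
$$v_s=\Op(c\circ\exp(sH_q))E_j,$$
where the operators have kernels compactly supported in $\cO_j\times\cO_j$. Since their symbols are scalar, the commutator formula gives
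$$h\partial_sv_s=i(P-z^2)v_s+O_{L^2}(h^2).$$
The operator $-h^2n_j^{-1}\Delta$ is symmetric in $L^2(n_j\,dx)$, and $\|P_1v_s\|\le C\|v_s\|+O(h^\infty)$. In the norm of that space we thus have
$$\partial_s\|v_s\|\ge(\eta/h-C)\|v_s\|-Ch,\qquad\text{hence}\qquad \|v_0\|\le Ce^{-s_0\eta/h}+Ch .$$
By \eqref{seq}, $s_0\eta/h=\gamma L''\re z\ge\gamma L'\ge\log(1/h)$. So $\Op(c)E_j=O(h)$. Since $H_j=h\curl E_j/(iz\mu_j)$, the lemma follows.
\end{proof}

\begin{lemma}\label{fine}
Let $p$ be critical, $j\in\{0,1\}$, and let the scalar symbol $\chi$ be supported in a sufficiently small neighborhood of $p$. Then
$$\|\Op(\chi(a_j+\rho_j))f\|_\Gamma\le O(\eta)+h\|Kf\|_\Gamma .$$
\end{lemma}
\begin{proof}
We omit $j$ and use \eqref{weq} with $\psi=1$ near $t=0$. Since
$$w(0)=\Op(\chi(a+\rho))f+hKf,$$
it suffices to show that $\|w(0)\|_\Gamma=O(\eta)$. Recall from Lemma \ref{class} that $\eta/h\to\infty$.

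Suppose first that $\rho^*>0$. Then $\omega\ge c>0$ if $\delta$ is small. Take $X$ independent of $t$. Let $\psi_1$ and $X_1$ be larger cutoffs, equal to $1$ near the supports of $\psi$ and $\chi$. For them \eqref{energy} gives $\|\psi_1X_1W\|=O(h)$. Inserting this in \eqref{weq} for $\psi$ and $X$, we get $\|G\|=O(h^2)$. Then \eqref{energy} gives $\|w\|=O(h^2)$ and $\|w(0)\|_\Gamma=O(h^{3/2})$, which suffices.

Suppose now that $z_0=1$ and $p\in\Sigma$. Then $\eta$ is comparable to $\theta$ and $\rho^*=-i\lambda_*$. On the support of $\phi$,
$$\rho=-i\lambda+O(\theta)\ \text{ in } C^\infty,\qquad \lambda:=\sqrt{n-r}.$$
Also $\omega\ge c\theta$, because $2\re\rho\,|\im\rho|=n\eta$. Choose $\delta$ and $\mathcal U$ so small that all points with $(t,y,\xi)\in\mathcal U$ and $|\tau+\lambda_*|\le5\delta$ lie in the set $\mathcal V$ of Lemma \ref{prop}.

Extend $\chi$ to $t>0$ by solving $\partial_t\chi+\{\lambda,\chi\}=0$. It remains supported in $\mathcal U$ for a short time, and we take $\psi$ supported in that time interval. With this choice,
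$$h\partial_tX-[\Lambda,X]=h\Op(\partial_t\chi+i\{\rho,\chi\})+h^2K=h\theta K .$$
Hence $G=hw_1+O_{L^2}(h\theta)$, where $w_1=\psi'XW$.

We claim that $\|w_1\|=O(h)$. Extend $w_1$ by zero to $t\in\R$, and extend $R(t)$ to be constant in $t$ outside $[0,T]$. Let $\vartheta\in C_c^\infty(\R)$ equal $1$ for $|\tau+\lambda_*|\le4\delta$ and vanish for $|\tau+\lambda_*|\ge5\delta$. Up to $O(h^\infty)$, $\vartheta(hD_t)w_1$ has the form $\mathcal Ku$ of Lemma \ref{prop}, so it is $O(h)$.

Put $w_2=(1-\vartheta(hD_t))w_1$. Equation \eqref{weq}, with $\psi'$ in place of $\psi$, gives $(h\partial_t-R)w_1=O(h)$. Since $R$ is Lipschitz in $t$, we have $[R,\vartheta(hD_t)]=O(h)$, and so $(h\partial_t-R)w_2=O(h)$ as well. By Plancherel's theorem in $t$,
$$4\delta\|w_2\|\le\|(h\partial_t+i\lambda_*)w_2\|\le\delta\|w_2\|+O(h).$$
This proves the claim.

Thus $\|G\|=O(h\theta)$. As $\theta/h=\gamma\to\infty$, inequality \eqref{energy} gives first $\|w\|=O(h)$ and then $\|w(0)\|_\Gamma^2=O(h\theta)=O(\eta^2)$.
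\end{proof}

\begin{lemma}\label{all}
For every operator $K$ we have $\|Kf\|_\Gamma=O(1)$.
\end{lemma}
\begin{proof}
Let $p$ be critical, say $\rho_1^*=\eps\rho_0^*$. The other case is the same with the two polarizations exchanged. Take $\chi$ as in Lemma \ref{fine} for both values of $j$, with $\chi=1$ near $p$. We have $\xi\ne0$ near $p$, so $e_\parallel,e_\perp,b_\parallel,b_\perp$ can be regarded as smooth row-vector symbols.

Call a row symbol $m$ \emph{negligible} if $\|\Op(m)f\|_\Gamma\le O(\eta)+h\|Kf\|_\Gamma$ for some $K$. Sums of negligible symbols, and their products with smooth scalar symbols, are negligible. By Lemma \ref{fine}, $\chi$ times each row in \eqref{rows} is negligible. Hence so is $\chi$ times each row in \eqref{elim}.

Since $\rho_1-\mu\rho_0\neq0$ near $p$, the symbols $\chi e_\perp$ and $\chi b_\parallel$ are negligible. By \eqref{factor}, so is $\chi\,(r-z^2\beta_\eps)b_\perp$. The scalar function $\varphi=\Op(\chi b_\perp)f$ therefore satisfies
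$$\|(-h^2\Delta_\Gamma-z^2\beta_\eps)\varphi\|_\Gamma\le O(\eta)+h\|Kf\|_\Gamma .$$
We may assume that $\varphi$ is supported in one component of $\Gamma$, where $\beta_\eps$ has a strict sign. Pairing with $\varphi$ and taking the imaginary part gives
$$\|\varphi\|_\Gamma\le O(1)+C\frac h\eta\|Kf\|_\Gamma .$$
The first row in \eqref{rows} gives the same bound for $\Op(\chi e_\parallel)f$. All four components are now controlled, so
\begin{equation}\label{crit}
\|\Op(\chi)f\|_\Gamma\le O(1)+C\frac h\eta\|Kf\|_\Gamma .
\end{equation}

Choose finitely many such symbols $\chi_1,\dots,\chi_m$ so that the interiors of the sets $\{\chi_i=1\}$ cover the critical set. Put $Y=\sum_i\|\Op(\chi_i)f\|_\Gamma$, with $Y=0$ if there are no critical points. Lemma \ref{good} and a microlocal partition of unity give
$$\|Kf\|_\Gamma\le C_K(Y+1)$$
for every $K$. The $O(h^\infty)$ remainders are harmless by \eqref{basic}. If critical points exist, \eqref{crit} now yields $Y\le C+C(h/\eta)(Y+1)$. Since $h/\eta\to0$, we conclude that $Y=O(1)$.
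\end{proof}

\section{The logarithmic eigenvalue-free region}
We now combine the bound on the boundary data with Lemma \ref{diff}.

\begin{theorem}\label{main}
Let Assumption \ref{ass} hold and let $0<L'<L$. There is $C>0$ such that no transmission eigenvalue lies in
$$\Big\{k\in\C:\ |k|\ge C,\quad |\re k|\ge C,\quad |\im k|\ge\frac{\log|k|}{L'}\Big\}.$$
The condition $|\re k|\ge C$ can be omitted, except in case (II) with $(\eps-1)(\mu-1)>0$. In particular, all transmission eigenvalues of a non-magnetic medium satisfy $|\im k|\le C'\log(2+|k|)$ for some $C'>0$.
\end{theorem}
\begin{proof}
Since $N$ and $M$ are real, the set of eigenvalues is invariant under $k\mapsto-k$ and $k\mapsto\bar k$. If the theorem fails, there is therefore a sequence as in \eqref{seq}, and all the preceding lemmas apply to it.

Fix $\psi\in C_c^\infty([0,T))$ with $\psi=1$ near $0$. Let $X=\Op(\chi)$, where $\chi\in C_c^\infty(T^*\Gamma)$ is scalar, and put $v=\psi Xu_j$. Let $Q(t)$ be self-adjoint, with a non-negative compactly supported scalar principal symbol equal to $r$ near the support of $\chi$. Then $Q\ge-Ch$ and
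$$h^2v''=(Q-z^2n_j)v+hKu_j .$$
Pair this equation with $v$. The boundary term is $h(XA_jf,Xf)_\Gamma$, which is $O(h)$ by Lemma \ref{all}. Thus
$$\|hv'\|^2+(Qv,v)-z^2(n_jv,v)=O(h).$$
Multiplying by $\bar z$ and taking the imaginary part gives
$$\theta\,\big(\|hv'\|^2+(Qv,v)+(n_jv,v)\big)=O(h).$$
Hence $\|v\|^2=O(\gamma^{-1}+h)\to0$.

Since $\chi$ is arbitrary, $\psi Ku_j\to0$ in $L^2$ for every $K$. By \eqref{normal} the normal components of the fields are controlled in the same way. So $X\psi Z\to0$, where $X$ acts on both the tangential and the normal components.

Now take $0\le\chi\le1$ with $\chi=1$ for $|\xi|\le\Xi$. The gradient bound of Lemma \ref{diff} gives
$$\|(1-X)\psi Z\|\le C\,\Xi^{-1}+o(1),$$
with $C$ independent of $\Xi$. Finally, $(1-\psi)Z\to0$ in $L^2(D)$ by Lemma \ref{int}. Letting $\Xi\to\infty$, we obtain $\|Z\|_{L^2(D)}\to0$. This contradicts Lemma \ref{diff}.
\end{proof}

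\section{The existence of eigenvalues on a logarithmic curve}
Let $D$ be the unit ball, and let $N=\eps I$ and $M=\mu I$ be constant and satisfy Assumption \ref{ass} with $\cO=D$. Let $\alpha\in\mathcal A$ be such that $\beta=\beta_\alpha$. The geodesics that define $L$ are chords, of optical lengths
$$L_0=2\sqrt{1-\beta},\qquad L_1=2\sqrt{\eps\mu-\beta}=\alpha L_0 .$$
Thus $L_0\ne L_1$ and $L=\min(L_0,L_1)$. For a non-magnetic ball,
$$L=\frac{2\min(1,\eps)}{\sqrt{\eps+1}} .$$

\begin{theorem}\label{ball}
For every sufficiently large integer $\ell$, the ball has a transmission eigenvalue
$$k_\ell=\frac{\ell+1/2}{\sqrt\beta}+\frac iL\log\frac{\ell}{\log\ell}+O(1)$$
with at least $2\ell+1$ independent eigenfunctions. Consequently equality holds in \eqref{result}, and no horizontal strip contains all transmission eigenvalues.
\end{theorem}
\begin{proof}
By the duality $(E,H,\eps,\mu)\mapsto(H,-E,\mu,\eps)$ we may assume $\alpha=\eps$. Put $m=\sqrt{\eps\mu}$ and $S(x)=xj_\ell(x)$, where $j_\ell$ is the spherical Bessel function. For a spherical harmonic $Y$ of degree $\ell\geq1$, take
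$$H=c_1\curl\big(x\,j_\ell(mk|x|)Y(\hat x)\big),\qquad H_0=c_0\curl\big(x\,j_\ell(k|x|)Y(\hat x)\big),$$
and define $E$ and $E_0$ by \eqref{te1} and \eqref{te2}. Conditions \eqref{te3} hold for some $(c_0,c_1)\ne0$ whenever
\begin{equation}\label{disp}
\mathcal F(k):=\frac{S'(k)}{S(k)}-\frac m\eps\,\frac{S'(mk)}{S(mk)}=0 .
\end{equation}

Put $l=\ell+1/2$ and write $S=(S^++S^-)/2$, where $S^\pm(x)=\sqrt{\pi x/2}\,H_l^{(1,2)}(x)$. Debye's formulas hold uniformly for $w=x/l$ in a small complex neighborhood of any point of $(1,\infty)$; see \cite[Chapter 11]{Ol}. They read
$$S^\pm(x)=\Phi'(w)^{-1/2}e^{\pm i(l\Phi(w)-\pi/4)}\big(1+O(l^{-1})\big),$$
where $\Phi(w)=\sqrt{w^2-1}-\arccos(1/w)$ and $\Phi'(w)=\sqrt{1-w^{-2}}$. The errors are holomorphic, so they may be differentiated by Cauchy's estimate. Wherever $q:=S^+/S^-$ is small, we obtain
\begin{equation}\label{logder}
\frac{S'(x)}{S(x)}=-i\Phi'(w)\big(1-2q(x)+O(|q|^2+l^{-1})\big).
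\end{equation}

Let $\kappa=l/\sqrt\beta$ and $k=\kappa+s$, where
\begin{equation}\label{range}
|s|\le C\log\kappa,\qquad \im s\ge\frac1L\log\frac{\kappa}{\log\kappa}-C .
\end{equation}
The ratios $k/l$ and $mk/l$ tend to $1/\sqrt\beta$ and $m/\sqrt\beta$. Both limits exceed $1$ by \eqref{beta}. Expanding $\Phi$ to first order gives
$$q(k)=d_0e^{iL_0s}(1+o(1)),\qquad q(mk)=d_1e^{iL_1s}(1+o(1)),$$
where $d_0,d_1$ depend on $\ell$ and have modulus one. Both quantities are $O(\kappa^{-1}\log\kappa)$. As $L_0\ne L_1$, one of them dominates, and
$$q(k)-q(mk)=d\,e^{iLs}(1+o(1)),\qquad |d|=1 .$$

The functions $p_0=\Phi'(k/l)$ and $p_1=(m/\eps)\Phi'(mk/l)$ both equal $p=\sqrt{1-\beta}$ at $s=0$. They satisfy
$$p_0^2-p_1^2=(1-\eps^{-2})(\beta-l^2/k^2).$$
Therefore
$$\frac{p_0-p_1}{p}=\frac{\sigma s}{\kappa}+O\Big(\frac{|s|^2}{\kappa^2}\Big),\qquad \sigma=\frac{(1-\eps^{-2})\beta}{1-\beta}\ne0 .$$
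Inserting these expansions and \eqref{logder} in \eqref{disp}, we find, uniformly in the range \eqref{range},
$$\frac{i\kappa}{p}\,\mathcal F(\kappa+s)=\sigma s-2d\kappa\,e^{iLs}(1+o(1))+O(1).$$

Choose $s_\ell$ with $0\le\re s_\ell<2\pi/L$ such that $2d\kappa e^{iLs_\ell}=i\sigma L^{-1}\log\kappa$. Then
$$\im s_\ell=\frac1L\log\frac{2L\kappa}{|\sigma|\log\kappa},\qquad \frac{s_\ell}{iL^{-1}\log\kappa}\to1 .$$
For $|\zeta|\le1/L$ the point $s_\ell+\zeta$ satisfies \eqref{range} with a fixed $C$, and
$$\frac{L\kappa}{p\,\sigma\log\kappa}\,\mathcal F(\kappa+s_\ell+\zeta)\longrightarrow1-e^{iL\zeta}$$
uniformly as $\ell\to\infty$. The limit has a simple zero at $\zeta=0$. By Hurwitz's theorem, $\mathcal F$ has a zero $k_\ell=\kappa+s_\ell+o(1)$. Each of the $2\ell+1$ independent harmonics $Y$ gives an eigenfunction.
\end{proof}

Theorem \ref{ball} shows that the half-plane free of eigenvalues, on which the acoustic time domain analysis of \cite{CMS} rests, does not exist for Maxwell's equations, even for a homogeneous dielectric ball. It also shows that neither the logarithm nor the constant in Theorem \ref{main} can be improved in the class of Assumption \ref{ass}. We do not claim that equality holds in \eqref{result} for every shape.

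\end{document}
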